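\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}


\begin{document}

\title[Gradient flows of convex functions]{Which curves are gradient flows of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, with no regularity assumption, the curves in $\R^n$ that solve the subgradient flow equation of a convex function after a reparameterization. Such a curve must be strongly self-contracted, locally uniformly, and an averaged quadratic variation of its tangent must be locally finite. We also characterize the orbits of $C^1$ and $C^{1,1}$ convex functions, and the orbits of finite length of $C^k$ convex functions for $2\le k\le\infty$. As consequences, the $C^{1,1/2}$ assumption in the theorem of Durand-Cartagena and Lemenant cannot be replaced by any weaker modulus of continuity, and every strongly self-contracted logarithmic spiral is an orbit of a $C^\infty$ convex function.
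\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper studies the shape of the solutions to
\begin{equation}\label{flow}
x'(\tau)\in-\partial f(x(\tau)),
\end{equation}
where $f:\R^n\to\R$ is convex. When $f$ is $C^1$ this is the gradient equation $x'=-\nabla f(x)$. The solutions are \emph{self-contracted} \cite{DLS}: for each $\tau_0$, the distance $\|x(\tau)-x(\tau_0)\|$ is nonincreasing for $\tau\le\tau_0$. This property forces bounded solutions to have finite length, see \cite{MP,DLS,DDDL}.

We are interested in the inverse problem, in which the curve is given and $f$ is unknown. Throughout, $\gamma:[0,L)\to\R^n$ is parameterized by arc-length and $0<L\le\infty$. If $L<\infty$, we write $\gamma(L)$ for its limit at $L$.

\begin{defn}
The curve $\gamma$ is an \emph{orbit} of $f$ if there is an increasing homeomorphism $\sigma:[0,T)\to[0,L)$, with $0<T\le\infty$, such that $x=\gamma\circ\sigma$ is locally absolutely continuous and satisfies \eqref{flow} almost everywhere.
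\end{defn}

The inverse problem was studied by Durand-Cartagena and Lemenant \cite{DL}. A curve of finite length which is $C^1$ on $[0,L)$ is called \emph{strongly self-contracted} if
\begin{equation}\label{strong}
\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle>0\qquad\forall\,0\le t<s\le L.
\end{equation}
They proved that a curve in $C^{1,\alpha}([0,L])$ is a gradient curve of a $C^1$ convex function, without stationary points, exactly when it is strongly self-contracted. The preprint version of \cite{DL} treats $\alpha>1/2$, and the published version reaches $\alpha=1/2$. The preprint also places the minimum of $f$ at $\gamma(L)$ when $\gamma\in C^3([0,L])$, and asks whether the theory extends to spirals, whose tangent has no limit at the endpoint.

Our aim is to remove all assumptions on the curve. We say that $\gamma$ \emph{has a right tangent} if it is the primitive of a right-continuous field of unit vectors. This field is then the right derivative of $\gamma$ at every point, and we denote it by $\gamma'$.

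\begin{defn}
Let $\gamma$ have a right tangent. Its \emph{deviation} on $[t,s]$ is
\[
E(t,s):=1-\Big\langle\gamma'(t),\frac{\gamma(s)-\gamma(t)}{s-t}\Big\rangle
=\frac{1}{2(s-t)}\int_t^s\|\gamma'(\tau)-\gamma'(t)\|^2\,d\tau,
\]
with $E(t,t):=0$. Its \emph{total deviation} on $[a,b]$ is
\[
V(a,b):=\sup\Big\{\sum_{i=1}^NE(t_{i-1},t_i)\ :\ N\ge1,\ a=t_0\le\dots\le t_N=b\Big\}.
\]
\end{defn}

The answer involves two conditions.
\begin{itemize}
\item[$(S)$] The curve has a right tangent, and for every $b<L$ there is $c>0$ with
\[
\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle\ge c\min\{s-t,1\}\qquad\text{for }0\le t\le b,\ t<s<L.
\]
\item[$(V)$] $V(0,b)<\infty$ for every $b<L$.
\end{itemize}
If $L<\infty$ and $\gamma\in C^1([0,L))$, then $(S)$ is equivalent to \eqref{strong}. Indeed, $1-E$ is then continuous on the compact set $\{0\le t\le b,\ t\le s\le L\}$ and equals $1$ on the diagonal. Condition $(V)$ holds for every curve in $C^{1,1/2}_{\loc}([0,L))$, since $E(t,s)\le C(s-t)$ locally, and it holds for many others (Remark \ref{variation}). Our main result is the following.

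\begin{thm}\label{main}
Let $\gamma:[0,L)\to\R^n$ be parameterized by arc-length, $0<L\le\infty$.
\begin{enumerate}[\rm(a)]
\item $\gamma$ is an orbit of a convex function if and only if it satisfies $(S)$ and $(V)$.
\item $\gamma$ is an orbit of a $C^1$ convex function if and only if it belongs to $C^1([0,L))$ and satisfies $(S)$ and $(V)$.
\item $\gamma$ is an orbit of a convex function with Lipschitz gradient if and only if it belongs to $C^{1,1}_{\loc}([0,L))$ and satisfies $(S)$.
\item If $L<\infty$ and $2\le k\le\infty$, then $\gamma$ is an orbit of a $C^k$ convex function if and only if it belongs to $C^k([0,L))$ and is strongly self-contracted.
\end{enumerate}
In each case the function can be chosen so that $T=\infty$ and, when $L<\infty$, so that $\gamma(L)$ is its unique minimizer.
\end{thm}

The function is regular on all of $\R^n$, including at $\gamma(L)$, although no regularity is asked of the curve at that point. The assumption $L<\infty$ in (d) cannot be dropped (Remark \ref{parabola}). For the finite-time problem of \cite{DL} we obtain the following statement.

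\begin{thm}\label{compact}
Let $L<\infty$ and $\gamma\in C^1([0,L])$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item There are a $C^1$ convex function $f$, with $\nabla f\ne0$ on $\gamma([0,L])$, and a parameterization $x:[0,T]\to\R^n$ of $\gamma$, with $T<\infty$, such that $x'=-\nabla f(x)$.
\item $\gamma$ is strongly self-contracted and $V(0,L)<\infty$.
\end{enumerate}
If these hold and $\gamma\in C^k([0,L])$ with $2\le k\le\infty$, then $f$ can be taken of class $C^k$.
\end{thm}

The next theorem describes the H\"older scale. It improves the regularity of $f$ under the hypothesis of \cite{DL}, and it shows that the exponent $1/2$ is a true threshold. A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

\begin{thm}\label{holder}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $\frac12\le\alpha\le1$ and let $\gamma\in C^{1,\alpha}_{\loc}([0,L))$ satisfy $(S)$. Then $\gamma$ is an orbit of a convex function whose gradient is H\"older continuous on $\R^n$ with exponent $\frac{\alpha}{2-\alpha}$. The last sentence of Theorem \ref{main} applies here too.
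\item For $\frac12\le\alpha<1$, some planar strongly self-contracted curve in $C^{1,\alpha}([0,1])$ is not an orbit of any convex function in $C^{1,\beta}_{\loc}(\R^2)$ with $\beta>\frac{\alpha}{2-\alpha}$.
\item Let $\omega$ be a modulus with $\limsup_{h\to0}\omega(h)/\sqrt h=\infty$, for instance $h^\alpha$ with $\alpha<\frac12$. There is a planar strongly self-contracted curve in $C^{1,\omega}([0,1])$ no subarc of which is an orbit of a convex function.
\end{enumerate}
\end{thm}

For $0<\beta<1$ we thus find the optimal exponent, but we do not characterize the orbits of $C^{1,\beta}$ convex functions. Finally, Theorem \ref{main} settles the question on spirals.

\begin{cor}\label{spirals}
Let $\lambda_0>0$ solve $\lambda_0=e^{-3\pi\lambda_0/2}$. The spiral $e^{-\lambda\tau}(\cos\tau,\sin\tau)$, $\tau\ge0$, is an orbit of a $C^\infty$ convex function with unique minimizer $0$ if $\lambda>\lambda_0$. It is not an orbit of any convex function if $0<\lambda\le\lambda_0$.
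\end{cor}

The critical spiral comes from \cite{MP}. Particular convex functions whose orbits have no limiting direction were constructed in \cite{DLS,BP,DHL}. The point here is that the orbit can be prescribed.

\subsection{Ideas of the proof}
We start from the reduction of \cite{DL}. Let $w(t)$ be the speed at which the flow passes through $\gamma(t)$, so that $w=1/m$ in the notation of that paper. Convexity of $f$ translates into
\[
(M)\qquad\qquad\int_t^sw(\tau)\,d\tau\le w(t)\,\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle\qquad\forall\,t<s.
\]
In \cite{DL} this inequality is solved by explicit profiles and Taylor expansions, which is why regularity is needed there.

Write $w=e^{-\psi}$. Since $w$ is nonincreasing, $(M)$ implies $\psi(s)-\psi(t)\ge E(t,s)$, and summing along partitions gives $(V)$. Our key lemma is a converse up to a constant: the inequality $\psi(s)-\psi(t)\ge KE(t,s)$ implies $(M)$. This allows us to take $\psi=KV(0,\cdot)$. The difficulty is that $(M)$ involves an average of $w$ over $[t,s]$, so an increase of $\psi$ close to $s$ is of little help. We cut $[t,s]$ geometrically towards $s$ and use a discrete Hardy-type inequality as long as $\psi$ has increased only slightly. Strong self-contractedness controls the remaining piece.

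The function $f$ is then obtained by convex extension, as in \cite{DL}. To get smoothness at the endpoint we add up countably many smooth convex functions, each of which vanishes on a final part of the curve.

The necessary conditions and the extension lemmas are in Section \ref{prelim}, and the key lemma is in Section \ref{keysec}. Theorem \ref{compact} is proved in Section \ref{compactsec}, Theorems \ref{main} and \ref{holder}(a) in Section \ref{endsec}, and the remaining statements in Section \ref{examples}.

\section{Preliminary results}\label{prelim}

In this section $I=[0,L)$. For curves in $C^1([0,L])$ we also allow $I=[0,L]$.

\subsection{Admissible speeds}
Let $\gamma$ have a right tangent. A function $w$ is an \emph{admissible speed} on an interval if it is positive, nonincreasing, and satisfies $(M)$ there. To a speed $w$ on $I$ we associate
\[
G(t):=-w(t)\gamma'(t),\qquad D(t,s):=w(t)\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle-\int_t^sw
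\]
for $t,s\in I$ in either order. If $w$ is integrable we also set
\[
F(t):=\int_t^Lw,\qquad \ell_t(x):=F(t)+\langle G(t),x-\gamma(t)\rangle,
\]
so that $D(t,s)=F(s)-\ell_t(\gamma(s))$.

\begin{lem}[Reparameterization]\label{repar}
Let $f$ be convex and let $w$ be positive and nonincreasing, with $G(t)\in\partial f(\gamma(t))$ for all $t\in I$. Then $\gamma$ is an orbit of $f$ with $T=\int_0^L dt/w(t)$.
\end{lem}

\begin{proof}
The map $t\mapsto\int_0^t1/w$ is locally bi-Lipschitz. If $\sigma$ is its inverse, then $(\gamma\circ\sigma)'=-G\circ\sigma$ almost everywhere, and everywhere if $w$ and $\gamma'$ are continuous.
\end{proof}

We use the following classical facts \cite[Theorems 3.1 and 3.2]{Br}. A solution $x$ of \eqref{flow} has at every time a right derivative $x'_+\in-\partial f(x)$. This derivative is right-continuous, its norm is nonincreasing, and
\[
f(x(\tau_1))-f(x(\tau_2))=\int_{\tau_1}^{\tau_2}\|x'_+\|^2 .
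\]

\begin{lem}[Necessary conditions]\label{necessary}
Let $\gamma$ be an orbit of a convex function $f$. Then $\gamma$ has a right tangent and an admissible speed $w$ on $[0,L)$, with $G(t)\in\partial f(\gamma(t))$ and $f(\gamma(t))-f(\gamma(s))=\int_t^sw$. Moreover,
\begin{equation}\label{nec}
1-E(t,s)\ge\frac{w(s)}{w(t)},\qquad V(t,s)\le\log\frac{w(t)}{w(s)}\qquad(t<s),
\end{equation}
and $(S)$ and $(V)$ hold. If $f$ is $C^k$ with $1\le k\le\infty$, or $C^{1,1}_{\loc}$, then so is $\gamma$ on $[0,L)$.
\end{lem}

\begin{proof}
Let $x=\gamma\circ\sigma$. We have $x'_+\ne0$ everywhere, since otherwise $x$ would be eventually constant. Also $\sigma(\tau)=\int_0^\tau\|x'_+\|$. Put $w(\sigma(\tau)):=\|x'_+(\tau)\|$. A change of variables shows that $(x'_+/\|x'_+\|)\circ\sigma^{-1}$ is a right tangent of $\gamma$, and that $f(\gamma(t))-f(\gamma(s))=\int_t^sw$. The subgradient inequality at $\gamma(t)$ is then exactly $(M)$.

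Since $\int_t^sw\ge(s-t)w(s)$, we get the first inequality in \eqref{nec}. Hence $E(t,s)\le\log(w(t)/w(s))$. Summing along partitions gives the second inequality and $(V)$. If $t\le b<b'<L$ and $s>t$, then $(M)$ gives
\[
\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle\ge\frac{w(b')}{w(0)}\min\{s-t,\,b'-b\},
\]
and $(S)$ follows. The last assertion comes from $\gamma'=-\nabla f(\gamma)/\|\nabla f(\gamma)\|$.
\end{proof}

This proves the ``only if'' parts of Theorem \ref{main}. The next lemma makes the convexity inequalities strict.

\begin{lem}\label{slack}
Let $w_0$ be admissible on $I$, let $q\in C^1(I)$ satisfy $q>0$ and $q'<0$, and let $w=qw_0$. For every $b\in I$ there is $\kappa>0$ such that
\[
\min\{D(t,s),D(s,t)\}\ge\kappa\,(\min\{s,b\}-t)^2\qquad\text{for }t\le b,\ t<s\in I.
\]
In particular $D(t,s)>0$ whenever $t\ne s$, and $\gamma$ is injective.
\end{lem}

\begin{proof}
Let $t<s$. By $(M)$ for $w_0$, and by $\|\gamma(s)-\gamma(t)\|\le s-t$ respectively,
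\begin{align*}
D(t,s)&\ge\int_t^s(q(t)-q(\tau))\,w_0(\tau)\,d\tau,\\
D(s,t)&\ge\int_t^s(w(\tau)-w(s))\,d\tau\ge\int_t^s(q(\tau)-q(s))\,w_0(\tau)\,d\tau .
\end{align*}
Both lower bounds are nondecreasing in $s$. For $s\le b$ they are at least $\kappa(s-t)^2$ with $\kappa=\frac12w_0(b)\min_{[0,b]}|q'|$. Finally, $\gamma(t)=\gamma(s)$ would give $D(t,s)<0$.
\end{proof}

\subsection{The total deviation}
Concatenating partitions gives $V(a,b)+V(b,c)\le V(a,c)$. So, wherever it is finite, the function $v(t):=V(0,t)$ satisfies
\begin{equation}\label{control}
E(t,s)\le v(s)-v(t)\qquad(t\le s).
\end{equation}

\begin{lem}\label{continuity}
If $\gamma\in C^1([0,b])$ and $v(b)<\infty$, then $v$ is continuous on $[0,b]$.
\end{lem}

\begin{proof}
The function $E$ is uniformly continuous on $\{0\le t\le s\le b\}$. Replace each point $t_i$ of a fixed partition of $[0,t]$ by $\min\{t_i,t-h\}$ and let $h\downarrow0$. This gives $v(t-)\ge v(t)$, so $v$ is left-continuous.

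Using $\max\{t_i,t+h\}$ in the same way, we get $V(t+h,b)\to V(t,b)$ as $h\downarrow0$. Hence $V(t,t+h)\le V(t,b)-V(t+h,b)\to0$. In a partition of $[0,t+h]$ at most one interval has $t$ in its interior. Moving the right endpoint of that interval back to $t$ changes its deviation by $o(1)$, uniformly in the partition. Thus $v(t+h)\le v(t)+V(t,t+h)+o(1)$, and $v$ is right-continuous.
\end{proof}

\subsection{Two extension lemmas}
The first lemma is a variant of the $C^1$ and $C^{1,\omega}$ convex extension theorems of Azagra and Mudarra \cite{AM,AM2} and of Azagra, Le Gruyer and Mudarra \cite{ALM}. We need noncompact sets and some one-sided constraints, so we include a proof. It works on the Fenchel conjugate, as is done for finite sets in \cite{THG}.

\begin{lem}\label{extC1}
Let $(x_i,F_i,G_i)_{i\in J}$ be a family in $\R^n\times\R\times\R^n$ with $\|G_i\|\le R$, where $R>0$, and let $\emptyset\ne J_0\subset J$. Let $\Theta$ be convex on $[0,\infty)$, zero at $0$ and positive elsewhere. Assume that
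\begin{equation}\label{jets}
D_{ji}:=F_i-F_j-\langle G_j,x_i-x_j\rangle\ge\Theta(\|G_i-G_j\|^2)\qquad(i\in J,\ j\in J_0).
\end{equation}
Then there is a $C^1$ convex function $g$ on $\R^n$ with $\|\nabla g\|\le R$, such that $g(x_i)\le F_i$ for $i\in J$, such that $g(x_j)=F_j$ and $\nabla g(x_j)=G_j$ for $j\in J_0$, and
\begin{equation}\label{cocoercive}
4\,\Theta\big(\tfrac14\|\nabla g(x)-\nabla g(y)\|^2\big)\le\langle\nabla g(x)-\nabla g(y),x-y\rangle\qquad\forall\,x,y\in\R^n.
\end{equation}
A function $\Theta$ satisfying \eqref{jets} exists as soon as all $D_{ji}$ are nonnegative and
\begin{equation}\label{gap}
\mu(r):=\inf\{D_{ji}:\|G_i-G_j\|^2\ge r\}>0\qquad\forall\,r>0.
\end{equation}
\end{lem}

\begin{proof}
For $\|p\|\le R$ define
\[
h(p):=\sup_{i\in J}\big\{\langle p,x_i\rangle-F_i+\Theta(\|p-G_i\|^2)\big\},
\]
and put $h=+\infty$ elsewhere. This function is convex and lower semicontinuous. By \eqref{jets}, $h(G_j)=\langle G_j,x_j\rangle-F_j$ for $j\in J_0$. The conjugate $g(x):=\max_p\{\langle p,x\rangle-h(p)\}$ is finite and convex, and $\partial g(x)$ is the set of maximizers. Clearly $g(x_i)\le F_i$. For $j\in J_0$ equality holds, and $G_j$ is a maximizer.

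The function $\Theta$ is convex and superadditive, so the parallelogram law gives
\[
\Theta\big(\|\tfrac{a+a'}2\|^2\big)+\Theta\big(\|\tfrac{a-a'}2\|^2\big)\le\tfrac12\Theta(\|a\|^2)+\tfrac12\Theta(\|a'\|^2).
\]
Therefore $h(\frac{p+p'}2)\le\frac12(h(p)+h(p'))-\Theta(\frac14\|p-p'\|^2)$. Let $p\in\partial g(x)$ and $p'\in\partial g(y)$. Compare each of these maximizers with $\frac{p+p'}2$ and add the two inequalities. We obtain
\[
\langle p-p',x-y\rangle\ge4\,\Theta(\tfrac14\|p-p'\|^2).
\]
Taking $x=y$ shows that $\partial g(x)$ is a singleton. Hence $g$ is $C^1$ and \eqref{cocoercive} holds.

For the last assertion, $\mu$ is nondecreasing and $\|G_i-G_j\|^2\le4R^2$, so we may take $\Theta(r)=\frac1{4R^2}\int_0^r\min\{\mu,1\}$.
\end{proof}

The second lemma follows a scheme used by Ghomi \cite{Gh,Gh2}, see also \cite{Yan}: build a local extension with positive Hessian, extend it convexly, and mollify away from the given set.

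\begin{lem}\label{extCk}
Let $2\le k\le\infty$ and $0<b\in I$. Let $\gamma$ be $C^k$ and injective on $[0,b]$. Let $w$ be positive, integrable and $C^\infty$ on $I$, with $w'<0$ and with $D(t,s)>0$ for $t\ne s$. For every compact $B\subset\R^n$ and every $\eps>0$ there is a convex $g\in C^k(\R^n)$ such that
\[
g\circ\gamma=F\ \text{ and }\ \nabla g\circ\gamma=G\ \text{ on }[0,b],\qquad g\le\eps+\max_{0\le t\le b}\ell_t\ \text{ on }B.
\]
\end{lem}

\begin{proof}
{\bf Step 1.} \emph{A local extension.} Let $\Gamma=\gamma([0,b])$. Extend $\gamma$ and $w$ from $[0,b]$ to a slightly larger interval, with the same regularity. Choose $C^\infty$ vector fields $\nu_1,\dots,\nu_{n-1}$ which together with $\gamma'(t)$ form a basis for each $t$, for example by approximating a continuous normal frame. Then $\Phi(t,y):=\gamma(t)+\sum_iy_i\nu_i(t)$ is a $C^k$ diffeomorphism from a neighborhood of $[0,b]\times\{0\}$ onto a neighborhood of $\Gamma$. For $A>0$ define $g_0$ by
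\[
g_0(\Phi(t,y)):=F(t)+\sum_{i=1}^{n-1}\int_t^{t+y_i}\langle G(\tau),\nu_i(\tau)\rangle\,d\tau+A\|y\|^2 .
\]
The integrands are $C^{k-1}$, so $g_0$ is $C^k$. At $y=0$ the partial derivatives of the right side are $-w=\langle G,\gamma'\rangle$ and $\langle G,\nu_i\rangle$. Hence $g_0\circ\gamma=F$ and $\nabla g_0\circ\gamma=G$ on $[0,b]$.

Differentiating the last identity gives $D^2g_0(\gamma)(\gamma',\gamma')=\langle G',\gamma'\rangle=-w'>0$. At $\gamma(t)$, the term $A\|y\|^2$ contributes to the Hessian $A$ times a fixed nonnegative quadratic form with kernel $\R\gamma'(t)$. By compactness, $D^2g_0$ is positive definite on $\Gamma$ for $A$ large. Let $U_r$ be the open $r$-neighborhood of $\Gamma$, and fix $r>0$ such that $g_0$ is defined and $D^2g_0>0$ on $U_{3r}$.

{\bf Step 2.} \emph{A global convex extension.} Let $\Lambda_z(x):=g_0(z)+\langle\nabla g_0(z),x-z\rangle$. We claim that, for $r'\in(0,r)$ small enough, $g_0(x)\ge\Lambda_z(x)$ for all $x,z\in U_{r'}$. If $\|x-z\|\le r$, this holds because the segment $[x,z]$ lies in $U_{3r}$. If $\|x-z\|\ge r$, it follows by compactness, since the inequality is strict for distinct $x,z\in\Gamma$.

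Hence $h:=\sup_{z\in U_{r'}}\Lambda_z$ is convex, Lipschitz, and equal to $g_0$ on $U_{r'}$. Decreasing $r'$, we also have $h\le\frac\eps2+\max_{t\le b}\ell_t$ on $B$.

{\bf Step 3.} \emph{Smoothing.} Let $h_\eta$ be a standard mollification of $h$, and let $\chi\in C_c^\infty(U_{r'})$ be equal to $1$ near $\Gamma$. The function $g:=h_\eta+\chi(h-h_\eta)$ is $C^k$ and equals $g_0$ near $\Gamma$. Off the support of $\chi$ it equals the convex function $h_\eta$. On that support $h_\eta\to h$ in $C^2$ as $\eta\to0$, so $D^2g>0$ there for $\eta$ small. Thus $g$ is convex, and $|g-h|\le\eps/2$ for $\eta$ small.
\end{proof}

\section{The key lemma}\label{keysec}

The following lemma is the converse of \eqref{nec}, up to a constant.

\begin{lem}[Key lemma]\label{key}
For every $c\in(0,1]$ there is $K=K(c)>0$ with the following property. Let $\gamma$ have a right tangent on an interval $J$, and let $\psi:J\to\R$. Assume that, for all $t<s$ in $J$,
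\[
\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle\ge c\,(s-t)\qquad\text{and}\qquad\psi(s)-\psi(t)\ge K\,E(t,s).
\]
Then $e^{-\psi}$ is an admissible speed on $J$.
\end{lem}

\begin{proof}
Write $u=\gamma'$ and set
\[
\delta:=\frac c8,\qquad\rho:=1-\delta,\qquad\eps:=\frac{\delta^5}4,\qquad K:=\frac1\eps\log\frac1\delta .
\]
Since $E\ge0$, the function $\psi$ is nondecreasing. Fix $t<s$ in $J$ and let $\varphi:=(\psi-\psi(t))/K$. Then $E(\tau_1,\tau_2)\le\varphi(\tau_2)$ for $t\le\tau_1\le\tau_2\le s$. Inequality $(M)$ for the pair $(t,s)$ reads $Q\le P$, where
\[
P:=\int_t^s\big(1-e^{-K\varphi(\tau)}\big)\,d\tau,\qquad Q:=\int_t^s\big(1-\langle u(t),u(\tau)\rangle\big)\,d\tau .
\]
For $j\ge0$ put $h_j:=\rho^j(s-t)$, $t_j:=s-h_j$ and $I_j:=[t_j,t_{j+1}]$. Thus $t_0=t$ and $|I_j|=\delta h_j$. Let $N$ be the least $j\ge0$ with $\varphi(t_{j+2})>\eps$. If there is no such $j$, put $N=\infty$ and omit below all terms with index $N$ or $N+2$. Let
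\[
\Sigma:=\sum_{j<N}h_j\,\varphi(t_{j+2}).
\]

{\bf Step 1.} \emph{Lower bound for $P$.} We have $1-e^{-K\eps}=\rho$. By concavity, $1-e^{-Ky}\ge\rho y/\eps$ for $0\le y\le\eps$. We use this on the intervals $I_{j+2}$ with $j<N$. On $[t_{N+2},s]$ the integrand is at least $\rho$. Hence
\[
P\ge\sum_{j<N}\delta h_{j+2}\,\frac{\rho\,\varphi(t_{j+2})}{\eps}+\rho\,h_{N+2}=\rho^3\Big(\frac\delta\eps\,\Sigma+h_N\Big).
\]
Since $\rho^3\ge1-3\delta\ge\frac12$, we obtain
\begin{equation}\label{lowerP}
P\ge2\delta^{-4}\,\Sigma+(1-3\delta)\,h_N .
\end{equation}

{\bf Step 2.} \emph{A Hardy-type inequality.} We average the inequality
\[
\|u(t_{j+1})-u(t_j)\|^2\le2\|u(\tau)-u(t_j)\|^2+2\|u(\tau)-u(t_{j+1})\|^2
\]
over $\tau\in I_{j+1}$. Since $t_{j+2}-t_j\le3|I_{j+1}|$, this gives
\[
\|u(t_{j+1})-u(t_j)\|^2\le12E(t_j,t_{j+2})+4E(t_{j+1},t_{j+2})\le16\,\varphi(t_{j+2}).
\]
Let $d_j:=\|u(t_j)-u(t)\|$. Then $d_{j+1}^2\le(1+\delta)d_j^2+16(1+\delta^{-1})\varphi(t_{j+2})$. Multiplying by $h_{j+1}=(1-\delta)h_j$ yields
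\[
h_{j+1}d_{j+1}^2\le(1-\delta^2)\,h_jd_j^2+16\,\delta^{-1}h_j\,\varphi(t_{j+2}).
\]
The sum $H:=\sum_{j\le N}h_jd_j^2$ is finite, and $d_0=0$. Summing over $j<N$ gives $H\le(1-\delta^2)H+16\delta^{-1}\Sigma$, that is,
\begin{equation}\label{hardy}
H\le16\,\delta^{-3}\,\Sigma .
\end{equation}

{\bf Step 3.} \emph{Upper bound for $Q$.} The integrand of $Q$ is $\frac12\|u(\tau)-u(t)\|^2$. For $j<N$, the interval $I_j$ therefore contributes at most
\[
\int_{I_j}\big(\|u(\tau)-u(t_j)\|^2+d_j^2\big)\,d\tau\le2\delta\,h_j\,\varphi(t_{j+2})+\delta\,h_jd_j^2 .
\]
If $N<\infty$, we apply the first hypothesis to the pair $(t_N,s)$. The interval $[t_N,s]$ contributes
\[
h_N-\langle u(t),\gamma(s)-\gamma(t_N)\rangle\le h_N(1-8\delta+d_N)\le(1-4\delta)h_N+\frac{h_Nd_N^2}{16\delta}.
\]
Since $\delta\le\frac1{16\delta}$, these two bounds and \eqref{hardy} give
\[
Q\le2\delta\,\Sigma+\frac H{16\delta}+(1-4\delta)h_N\le2\delta^{-4}\,\Sigma+(1-4\delta)h_N .
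\]
By \eqref{lowerP}, $Q\le P$.
\end{proof}

\section{Proof in the compact case}\label{compactsec}

\begin{proof}[Proof of Theorem \ref{compact}]
Assume (i). The speed $w=\|\nabla f\circ\gamma\|$ is continuous and positive on $[0,L]$, so \eqref{nec} extends by continuity to $s=L$. This gives (ii).

Assume (ii). The function $1-E$ is continuous and positive on $\{0\le t\le s\le L\}$, so it is bounded below by some $c>0$. By \eqref{control} and Lemma \ref{key}, $w_0:=e^{-K(c)v}$ is admissible on $[0,L]$. It is continuous by Lemma \ref{continuity}. Let $w(t):=e^{-t}w_0(t)$. Lemma \ref{slack} gives $D(t,s)\ge\kappa(s-t)^2$ for all $t,s$. Since $G$ is uniformly continuous, the family $(\gamma(t),F(t),G(t))$, with $J=J_0=[0,L]$, satisfies \eqref{gap}. Lemma \ref{extC1} provides a $C^1$ convex function $f$ with $\nabla f\circ\gamma=G\ne0$. Lemma \ref{repar} then gives (i), with $T\le L/w(L)$.

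If $\gamma\in C^k([0,L])$ with $k\ge2$, then $E(t,s)\le C(s-t)$ for some $C>0$. We take instead $w_0(t):=e^{-K(c)Ct}$ and use Lemma \ref{extCk} with $b=L$.
\end{proof}

\section{Proof with a minimum at the endpoint}\label{endsec}

We now work on $I=[0,L)$ and assume $(S)$ and $(V)$. Fix a sequence $0=b_0<b_1<\dots$ tending to $L$, with $b_{j+1}-b_j\le\frac12$.

\begin{lem}\label{global}
There is an admissible speed $w_0$ on $[0,L)$. It can be chosen continuous if $\gamma\in C^1([0,L))$, and $C^\infty$ if $\gamma\in C^{1,1/2}_{\loc}([0,L))$.
\end{lem}

\begin{proof}
Let $c_j\in(0,1]$ be a constant given by $(S)$ for $b=b_{j+2}$. Put $K_j:=K(c_j)$ and $A_j:=1/(c_j(b_{j+2}-b_{j+1}))$. We want a function $\psi$ such that, for every $j$,
\begin{align}
\psi(s)-\psi(t)&\ge K_jE(t,s)&&\text{for }b_j\le t<s\le b_{j+2},\label{near}\\
\psi(s)-\psi(t)&\ge A_j(s-t)&&\text{for }b_j\le t<s<L.\label{far}
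\end{align}
By \eqref{control}, we may take the locally finite sum
\[
\psi(t):=\sum_{j\ge0}\big[K_j\,(v(t)-v(b_j))_++A_j\,(t-b_j)_+\big].
\]
It is continuous if $\gamma$ is $C^1$, by Lemma \ref{continuity}. If $\gamma$ is $C^{1,1/2}_{\loc}$, then $E(t,s)\le C_j(s-t)$ on $[0,b_{j+2}]$. In that case we take instead any $C^\infty$ function with $\psi'\ge K_jC_j+A_j$ on $[b_j,L)$ for every $j$.

Let $w_0:=e^{-\psi}$, let $t\in[b_j,b_{j+1}]$ and let $s>t$. If $s\le b_{j+2}$, then $(M)$ follows from \eqref{near} and Lemma \ref{key} on $[b_j,b_{j+2}]$. If $s>b_{j+2}$, then \eqref{far} and $(S)$ give
\[
\frac1{w_0(t)}\int_t^sw_0\le\frac1{A_j}=c_j(b_{j+2}-b_{j+1})\le\langle\gamma'(t),\gamma(s)-\gamma(t)\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{holder}(a)]
Only sufficiency is left, and Theorem \ref{main}(c) is the case $\alpha=1$ of Theorem \ref{holder}(a). In every case $(S)$ and $(V)$ hold. Take $w_0$ from Lemma \ref{global}, with the best regularity it provides. Let $w:=qw_0$, where $q(t)=L-t$ if $L<\infty$ and $q(t)=e^{-t}$ if $L=\infty$. Then Lemma \ref{slack} applies, $w$ is integrable, $w(t)\to0$ as $t\to L$, and $\int_0^L1/w=\infty$.

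{\bf Step 1.} \emph{Cases {\rm(a)} and {\rm(b)}.} In case (a), let $f:=\sup_{t<L}\ell_t$. Since $D\ge0$, we have $f\circ\gamma=F$. The slopes $G(t)$ are bounded, so $f$ is finite, Lipschitz and convex. Moreover $G(t)\in\partial f(\gamma(t))$.

In case (b), we check \eqref{gap} with $J=J_0=[0,L)$. Given $r>0$, choose $a<b<L$ with $w(a)<r/2$. Suppose that $t<s$ and $\|G(t)-G(s)\|\ge r$. Then $t<a$. Since $G$ is uniformly continuous on $[0,b]$, the quantity $\min\{s,b\}-t$ is bounded below by a positive constant independent of $t$ and $s$. By Lemma \ref{slack}, so are $D(t,s)$ and $D(s,t)$. Lemma \ref{extC1} now gives a $C^1$ convex function $f$ with $f\circ\gamma=F$ and $\nabla f\circ\gamma=G$.

In both cases $\gamma$ is an orbit of $f$ with $T=\infty$, by Lemma \ref{repar}. If $L<\infty$, then $f(\gamma(L))=0$, and letting $t\to L$ in $f\ge\ell_t$ shows that $f\ge0$.

{\bf Step 2.} \emph{The smoother cases, on an initial arc.} For Theorem \ref{main}(d), let $X$ be the Fr\'echet space $C^k(\R^n)$. For Theorem \ref{holder}(a), let $X$ be the Banach space of functions whose gradient is bounded and H\"older continuous with exponent $\frac\alpha{2-\alpha}$. We claim that for all $0<b<L$ and $\eps>0$ there is a convex $g\in X$ with
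\begin{equation}\label{piece}
g\circ\gamma=F\ \text{ and }\ \nabla g\circ\gamma=G\ \text{ on }[0,b],\qquad g\circ\gamma\le F+\eps\ \text{ on }[0,L).
\end{equation}
In the first case this is Lemma \ref{extCk} with $B=\gamma([0,L])$, because $\ell_t\circ\gamma\le F$.

In the second case, fix $b'\in(b,L)$. For $t\le b$ and $s<L$ put $d:=|\min\{s,b'\}-t|$. Lemma \ref{slack} gives $D(t,s)\ge\kappa d^2$. The map $G$ is bounded on $[0,L)$ and $\alpha$-H\"older on $[0,b']$, so $\|G(s)-G(t)\|\le Cd^\alpha$. Thus \eqref{jets} holds with $J=[0,L)$, $J_0=[0,b]$ and $\Theta(r)=\kappa C^{-2/\alpha}r^{1/\alpha}$. The function $g$ of Lemma \ref{extC1} satisfies \eqref{piece}. By \eqref{cocoercive},
\[
\|\nabla g(x)-\nabla g(y)\|^{\frac2\alpha-1}\le C'\|x-y\|,
\]
so $g\in X$.

{\bf Step 3.} \emph{Summing the pieces.} Let $\phi(r):=\int_0^re^{-1/y}\,dy$ for $r>0$, and $\phi(r):=0$ for $r\le0$. This function is $C^\infty$ and convex, $0<\phi'<1$ on $(0,\infty)$, and $\phi''$ is bounded. In particular $\phi\circ g\in X$ whenever $g\in X$.

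Let $g_j$ be given by \eqref{piece} with $b=b_{j+1}$ and $\eps=F(b_j)-F(b_{j+1})$. Choose $\eps_j>0$, with $\sum_j\eps_j\le1$, so small that
\[
f:=\sum_{j\ge0}\eps_j\,\phi\big(g_j-F(b_j)\big)
\]
converges in $X$. This function is convex and nonnegative. For $t\ge b_{j+1}$, both $g_j(\gamma(t))$ and $F(t)$ are at most $F(b_j)$. Hence, for every $t<L$,
\[
f(\gamma(t))=\sum_j\eps_j\,\phi\big(F(t)-F(b_j)\big),\qquad\nabla f(\gamma(t))=-\widetilde w(t)\gamma'(t),
\]
where
\[
\widetilde w(t):=w(t)\sum_j\eps_j\,\phi'\big(F(t)-F(b_j)\big).
\]
The function $\widetilde w$ is positive and nonincreasing, and $\widetilde w\le w$. By Lemma \ref{repar}, $\gamma$ is an orbit of $f$ with $T=\infty$. If $L<\infty$, then $f(\gamma(L))=0$.

{\bf Step 4.} \emph{Uniqueness of the minimizer.} Let $L<\infty$ and $z=\gamma(L)$. In all cases we now have $f\ge0$, $f(z)=0$, and $f\circ\gamma>0$ on $[0,L)$. For $j\ge1$ let
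\[
a_j(x):=\eta_j\big(\sqrt{1+\|x-z\|^2}-\sqrt{1+j^{-2}}\big).
\]
Since $a_j\le0$ near $z$, we can choose $\eta_j>0$ so small that $a_j\le f$ on $\gamma([0,L])$. The map $(y,y')\mapsto y+\phi(y'-y)$ is convex and nondecreasing in each variable, so $f+\phi(a_j-f)$ is convex. Let
\[
\widehat f:=f+\sum_{j\ge1}\eps_j'\,\phi(a_j-f).
\]
Here the $\eps_j'>0$ have sum at most $1$, and are so small that the series converges in the relevant space: Lipschitz functions in case (a), $C^1(\R^n)$ in case (b), and $X$ otherwise.

Then $\widehat f$ is convex and $\widehat f\ge f$, with equality on the curve. So $\partial f\subset\partial\widehat f$ along the curve, and $\gamma$ is an orbit of $\widehat f$ with the same parameterization. If $x\ne z$ and $f(x)=0$, then $a_j(x)>0$ for large $j$, and so $\widehat f(x)>0$. Thus $z$ is the unique minimizer of $\widehat f$.
\end{proof}

\section{Optimality and examples}\label{examples}

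Given a continuous function $\vartheta$ on $[0,1]$ with oscillation at most $1$, let
\[
\gamma_\vartheta(t):=\int_0^t(\cos\vartheta,\sin\vartheta).
\]
This curve is strongly self-contracted, because $\langle\gamma_\vartheta'(t),\gamma_\vartheta'(s)\rangle\ge\cos1>0$. Moreover,
\[
\tfrac12|\vartheta(s)-\vartheta(t)|\le\|\gamma_\vartheta'(s)-\gamma_\vartheta'(t)\|\le|\vartheta(s)-\vartheta(t)|.
\]

\begin{proof}[Proof of Theorem \ref{holder}(b) and (c)]
In case (b), put $\omega(h)=h^\alpha$. In both cases $\omega(h)/h\to\infty$ as $h\to0$, because this ratio is monotone and unbounded. Choose inductively $h_m\le2^{-m^2}$, for $m\ge1$, such that $\omega(h_1)\le1$ and
\[
\omega(h_{m+1})\le\frac{\omega(h_m)}8,\qquad\sum_{l<m}\frac{\omega(h_l)}{h_l}\le2^{-m-3}\,\frac{\omega(h_m)}{h_m}.
\]
In case (c) we also require $\omega(h_m)^2/h_m\ge8^m$. Let
\[
\vartheta(t):=\sum_{m\ge1}2^{-m}\,\omega(h_m)\operatorname{dist}(t/h_m,2\mathbb Z),\qquad\gamma:=\gamma_\vartheta .
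\]
Then $0\le\vartheta\le1$. By concavity, $\omega(h)\min\{r/h,1\}\le\omega(r)$, so $\vartheta$ has modulus $\omega$ and $\gamma\in C^{1,\omega}([0,1])$.

Let $t\in h_m\mathbb Z$ and $t+h_m/2\le\tau\le t+h_m$. Between $t$ and $\tau$, the $m$-th term of $\vartheta$ changes by at least $2^{-m-1}\omega(h_m)$. The earlier terms together change by at most $2^{-m-3}\omega(h_m)$, and so do the later ones. Hence
\begin{equation}\label{rough}
\|\gamma'(\tau)-\gamma'(t)\|\ge2^{-m-3}\,\omega(h_m).
\end{equation}

{\bf Case (c).} By \eqref{rough}, $E(t,t+h_m)\ge4^{-m-4}\omega(h_m)^2$ for $t\in h_m\mathbb Z$. For $m$ large, a given interval $[a,b]$ with $a<b$ contains at least $(b-a)/(2h_m)$ intervals of this grid. Therefore $V(a,b)\ge4^{-m-4}\,8^m(b-a)/2$ for all large $m$. So $V(a,b)=\infty$, and Lemma \ref{necessary} concludes.

{\bf Case (b).} Suppose that $\gamma$ is an orbit of a convex $f\in C^{1,\beta}_{\loc}$ with $\frac\alpha{2-\alpha}<\beta\le1$. Put $p:=1+1/\beta$, so that $\alpha p<2$. Let $w$ be the speed from Lemma \ref{necessary}. Take $0\le t<s\le\frac12$ and set $\xi:=G(s)-G(t)$, which we may assume to be nonzero.

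For $0<r\le1$, we bound $f$ at the point $\gamma(s)-r\xi/\|\xi\|$ in two ways: from below by its tangent plane at $\gamma(t)$, and from above by its Taylor expansion at $\gamma(s)$. This gives $D(t,s)\ge r\|\xi\|-Cr^{1+\beta}$, with $C$ independent of $t$ and $s$. We may assume $C\ge w(0)$, so that $r=(\|\xi\|/2C)^{1/\beta}\le1$. With this $r$ we get $D(t,s)\ge c\|\xi\|^p$.

On the other hand, $\|\xi\|\ge w(\frac12)\|\gamma'(s)-\gamma'(t)\|$ and $D(t,s)\le(s-t)(w(t)-w(s))$. Thus
\[
\frac{\|\gamma'(s)-\gamma'(t)\|^p}{s-t}\le C'\big(w(t)-w(s)\big).
\]
Sum this over the intervals of the grid $h_m\mathbb Z$ contained in $[0,\frac12]$, and use \eqref{rough}. We find that $2^{-mp}h_m^{\alpha p-2}$ is bounded. This contradicts $h_m\le2^{-m^2}$ and $\alpha p<2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spirals}]
The spiral has finite length and is $C^\infty$ before its endpoint. Its initial velocity is $(-\lambda,1)$. By self-similarity, \eqref{strong} holds if and only if
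\[
P(\tau):=\lambda+e^{-\lambda\tau}(\sin\tau-\lambda\cos\tau)>0\qquad\text{for }0<\tau\le\infty .
\]
We have $P(0)=0$, $P(\infty)=\lambda$ and $P'(\tau)=(1+\lambda^2)e^{-\lambda\tau}\cos\tau$. The lowest interior local minimum is $P(3\pi/2)=\lambda-e^{-3\pi\lambda/2}$. So \eqref{strong} holds exactly when $\lambda>\lambda_0$, and we apply Theorem \ref{main}(a) and (d).
\end{proof}

\begin{remark}\label{variation}
We have $E(t,s)\le\frac12\sup_{\tau\in[t,s]}\|\gamma'(\tau)-\gamma'(t)\|^2$. Hence the total deviation is finite whenever the sums $\sum_i\|\gamma'(t_i)-\gamma'(t_{i-1})\|^2$ over partitions are bounded. This covers, for example, all compact convex planar arcs, whatever the modulus of continuity of their tangent.

The converse is false. Let
\[
g(r)=\frac{\sin\sqrt{1+r}}{2\log(e+r)},\qquad\vartheta(t)=g\Big(\log\frac1{1-t}\Big),\qquad\vartheta(1)=0 .
\]
The $j$-th oscillation of $\vartheta$ has size comparable to $1/\log j$, so $\gamma_\vartheta'$ has infinite $p$-variation for every $p$. However, Hardy's inequality gives
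\[
E(t,s)\le\frac2{s-t}\int_t^s(s-\tau)^2\vartheta'(\tau)^2\,d\tau\le2\int_t^s(1-\tau)\,\vartheta'(\tau)^2\,d\tau .
\]
Thus $V(0,1)\le2\int_0^\infty g'(r)^2\,dr<\infty$, and Theorem \ref{compact} applies to $\gamma_\vartheta$.
\end{remark}

\begin{remark}\label{parabola}
The half parabola $\{(y,y^2):y\ge0\}$ is $C^\infty$ and satisfies $(S)$. By Theorem \ref{main}(c), it is an orbit of a convex function with Lipschitz gradient. It is not an orbit of any $C^2$ convex function $f$.

Indeed, the closed convex set $\{f\le f(0)\}$ would contain the half parabola, and therefore the upward vertical ray from $0$. This forces $\partial_2f\le0$ on $\R^2$. Along the curve, $\partial_2f(y,y^2)=2y\,\partial_1f(y,y^2)$. So $\partial_2f$ attains its maximum at $0$, while $\partial_1\partial_2f(0)=2\partial_1f(0)\ne0$, a contradiction.
\end{remark}

\end{document}
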